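\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\Oph}{\operatorname{Op}_\hbar}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}

\title{$L^p$ norms, small balls, and bounded distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hezari and Rivi\`ere showed that, in negative curvature, Sogge's $L^p$ bounds improve by a power of a logarithm along a full density sequence of eigenfunctions. We give a short proof of their theorem, with a larger exponent, which uses neither mixing nor ergodicity of the geodesic flow. The only dynamical input is a moment bound for the time that geodesics spend in a small ball, and we derive it directly from the Riccati equation.
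\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a smooth closed connected Riemannian manifold of dimension $d\geq2$ with negative sectional curvature, and $v_g$ is its volume measure. We consider orthonormal bases $(\psi_j)_{j\in\IN}$ of $L^2(M)$ with
$$-\Delta_g\psi_j=\lambda_j\psi_j,\qquad 0=\lambda_1<\lambda_2\leq\lambda_3\leq\cdots.$$
Hezari and Rivi\`ere~\cite{HR16} bounded the $L^p$ norms of most $\psi_j$ by proving that they equidistribute on balls of logarithmically small radius. We show that a one-sided estimate, which is much easier to prove, does the same work.

\subsection{$L^p$ norms}
Set
$$\gamma(p)=\max\left\{\frac{d-1}{4}\Big(\frac12-\frac1p\Big),\ \frac{d-1}{4}-\frac{d}{2p}\right\}.$$
The two expressions agree at $p_c=\frac{2(d+1)}{d-1}$. A set $S\subset\IN$ has \emph{full density} if $\sharp(S\cap[1,J])/J\to1$ as $J\to\infty$.

\begin{theo}\label{t:main}
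Let $0<K<\frac{2}{d+1}$. There is a constant $C$, depending only on $K$ and $(M,g)$, with the following property. Every orthonormal basis of eigenfunctions admits a full density set $S\subset\IN$ such that
\begin{equation}\label{e:main}
\|\psi_j\|_{L^p(M)}\leq C\left(\frac{\lambda_j}{(\log\lambda_j)^K}\right)^{\gamma(p)}\qquad\text{for all } j\in S,\ p\in(2,\infty].
\end{equation}
\end{theo}

Since $\frac1d<\frac2{d+1}$, this contains Theorem~1.1 of~\cite{HR16}, where $K<\frac1d$. Without the logarithm, \eqref{e:main} is Sogge's universal bound~\cite{So88}.

The proof in~\cite{HR16} has an analytic part and a dynamical part. The first passes from $L^2$ mass on small balls to $L^p$ norms. It was shortened by Sogge~\cite{So16}, and we use his version. The second rests on Liverani's proof of exponential mixing~\cite{Li04}. The mixing statement is not used as a black box there: multiple correlations are estimated through the anisotropic Banach spaces of that proof, and then summed by a combinatorial argument. The independent work of Han~\cite{Han15} also relies on Liverani's theorem, and gives uniform estimates for a smaller range of radii. Our contribution is to replace this whole part by the elementary argument of Appendix~\ref{a:moments}.

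\medskip
\textbf{Comments on stronger results.} A gain of $(\log\lambda_j)^{-1/2}$ is now known for every eigenfunction and each fixed $p>2$. It is due to B\'erard~\cite{Be77} for $p=\infty$ and to Hassell and Tacy~\cite{HT15} for $p>p_c$. For $p\leq p_c$ it is due to Huang and Sogge~\cite{HuSo25}, after~\cite{BS19,BHS22}; see~\cite{Zh26} for Anosov geodesic flows. So only the proof of Theorem~\ref{t:main} is new. At $p=p_c$ those works combine long time wave parametrices, microlocal decompositions into thin tubes, and bilinear oscillatory integral estimates. We use none of these results or tools.

\subsection{Nodal sets}
The second theorem of~\cite{HR16} concerns the zero set $Z_{\psi_j}$. It follows from Theorem~\ref{t:main} and ordinary quantum ergodicity, with no need for lower bounds on shrinking balls.

\begin{coro}\label{c:nodal}
Let $0<K<\frac2{d+1}$ and let the $\psi_j$ be real. There is a full density set $S'$ such that, for every nonempty open set $U\subset M$ and all sufficiently large $j\in S'$,
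$$\mathcal H^{d-1}(Z_{\psi_j}\cap U)\geq c\,(\log\lambda_j)^{\frac{K(d-1)}4}\lambda_j^{\frac{3-d}{4}}.$$
The constant $c>0$ and the threshold for $j$ depend on $U$ only through its inner radius.
\end{coro}

We include this only for completeness, since Logunov~\cite{Lo18} has proved the optimal lower bound $c\sqrt{\lambda_j}$.

\subsection{Outline of the proof}
As in~\cite{HR16}, we bound high moments of the mass of $\psi_j$ in a small ball by the moments of the time that geodesics spend in that ball, and then take a union bound over a cover of $M$. The difference is that we do not subtract the mean, and we accept the loss of a constant factor. In polar coordinates on the universal cover, the moment of order $n$ is then the integral of a periodic function against a positive weight. This weight varies by a bounded factor on each fundamental domain. We may therefore replace the periodic function by its mean, which leaves the moment of order $n-1$.

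Section~\ref{s:mass} treats the mass on small balls, Section~\ref{s:proof} proves the results stated above, and Appendix~\ref{a:moments} proves the moment bound for geodesics. For Theorem~\ref{t:main} we quote only Sogge's spectral cluster bound~\eqref{e:sogge}, Weyl's law in the form $j\asymp\lambda_j^{d/2}$, finite propagation speed, the basic semiclassical calculus \eqref{e:comm}--\eqref{e:func}, and Hessian comparison. Constants $C$ may change from line to line, and never depend on the basis.

\section{Mass on small scale balls}\label{s:mass}

For $0<\hbar\leq\hbar_0$, with $\hbar_0$ small in terms of $(M,g)$, put
$$I(\hbar)=\{j:\ 1\leq\hbar^2\lambda_j<4\},\qquad \eps=|\log\hbar|^{-\frac1{d+1}}.$$
By Weyl's law, $\sharp I(\hbar)\leq C\hbar^{-d}$.

\begin{prop}\label{p:mass}
For every integer $n\geq1$ there is $C_n$ such that, for all $y\in M$ and $0<\hbar\leq\hbar_0$,
$$\sum_{j\in I(\hbar)}\left(\int_{B(y,2\eps)}|\psi_j|^2dv_g\right)^n\leq C_n\hbar^{-d}\eps^{nd}.$$
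\end{prop}

\subsection{The classical estimate}
The curvature assumption enters the proof of Theorem~\ref{t:main} only through the next statement, which is proved in Appendix~\ref{a:moments}. We write $dv$ for the standard measure on the unit sphere $S_xM$.

\begin{prop}\label{p:moments}
For every integer $n\geq1$ there is $C_n$ such that, for all $x\in M$, all $T>0$ and all smooth $f\geq0$ on $M$,
$$\int_{S_xM}\left(\frac1T\int_0^Tf(\exp_xtv)\,dt\right)^ndv\leq C_n\left(\|f\|_{L^1(M)}+\frac{\|f\|_{C^1}}{T}\right)^n.$$
\end{prop}

\subsection{Proof of Proposition~\ref{p:mass}}
The passage from geodesics to eigenfunctions is the usual one. We use a positive quantization, as in~\cite{CdV85,HMR87}, and average up to a logarithmic time, as in~\cite{Ze94,Sch06,HR16}.

Fix finitely many charts $V_i$ and functions $\varphi_i,\tilde\varphi_i\in C_c^\infty(V_i;[0,1])$ such that $\sum_i\varphi_i^2=1$ and $\tilde\varphi_i=1$ near the support of $\varphi_i$. For $u\in L^2(M)$, let $u_i\in L^2(\IR^d)$ be the function $(\det g)^{1/4}\varphi_iu$ read in the $i$-th chart, so that $\sum_i\|u_i\|^2=\|u\|^2$. Let $e_{x,\xi}(z)=(\pi\hbar)^{-d/4}e^{(i\xi\cdot z-|z-x|^2/2)/\hbar}$, a unit vector in $L^2(\IR^d)$. The anti-Wick quantization of $b\in C_c^\infty(T^*M)$ is defined by
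$$\langle\Oph(b)u,u\rangle=\sum_i(2\pi\hbar)^{-d}\int_{T^*V_i}\tilde\varphi_i(x)\,b(x,\xi)\,|\langle u_i,e_{x,\xi}\rangle|^2\,dx\,d\xi.$$
Thus $\langle\Oph(b)\psi_j,\psi_j\rangle=\int b\,d\mu_j$ for a positive measure $\mu_j$ on $T^*M$. Plancherel's formula and Bessel's inequality give, respectively,
\begin{equation}\label{e:bessel}
\mu_j(T^*M)\leq1\qquad\text{and}\qquad\sum_j\mu_j\leq C\hbar^{-d}\,dx\,d\xi.
\end{equation}

Let $G^t$ be the geodesic flow on $T^*M$, generated by the Hamiltonian vector field $X$ of $|\xi|^2/2$. Let $\mathcal E=\{\frac12\leq|\xi|\leq3\}$, and fix $\theta\in C_c^\infty((\frac14,9);[0,1])$ equal to $1$ on $[1,4]$. In each chart, anti-Wick quantization is Weyl quantization of the symbol convolved with a Gaussian of width $\sqrt\hbar$. Hence $\Oph(b)$ is a semiclassical pseudodifferential operator with principal symbol $b$. By the symbolic and functional calculus~\cite[Chapters 4 and 14]{Zw12}, there are $C$ and $N$ such that, for smooth $b$ supported in $\mathcal E$ and $f\in C^\infty(M)$,
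\begin{align}
\big\|\tfrac i\hbar\big[-\tfrac{\hbar^2}2\Delta_g,\Oph(b)\big]-\Oph(Xb)\big\|_{L^2\to L^2}&\leq C\hbar\|b\|_{C^N},\label{e:comm}\\
\big\|f\,\theta(-\hbar^2\Delta_g)-\Oph\big(f(x)\theta(|\xi|^2)\big)\big\|_{L^2\to L^2}&\leq C\hbar\|f\|_{C^N}.\label{e:func}
\end{align}
Iterating the time-one map on the compact invariant set $\mathcal E$ gives $\Lambda\geq1$ such that $\|b\circ G^t\|_{C^N}\leq Ce^{\Lambda t}\|b\|_{C^N}$ for $t\geq0$. A commutator with $\Delta_g$ has expectation zero in the state $\psi_j$, so \eqref{e:comm} yields
\begin{equation}\label{e:inv}
\left|\frac d{dt}\int b\circ G^t\,d\mu_j\right|\leq C\hbar e^{\Lambda t}\|b\|_{C^N}.
\end{equation}

Now take a smooth $f\geq0$, equal to $1$ on $B(y,2\eps)$ and supported in $B(y,3\eps)$, with $\|f\|_{C^k}\leq C_k\eps^{-k}$ for all $k$. In particular $\|f\|_{L^1}\leq C\eps^d$. Set
$$b=f(x)\theta(|\xi|^2),\qquad T=\frac{|\log\hbar|}{2\Lambda}=\frac{\eps^{-d-1}}{2\Lambda},\qquad\bar b=\frac1T\int_0^Tb\circ G^t\,dt.$$
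For $j\in I(\hbar)$ we have $\theta(-\hbar^2\Delta_g)\psi_j=\psi_j$. Hence \eqref{e:func} and \eqref{e:inv} give
$$\int_{B(y,2\eps)}|\psi_j|^2dv_g\leq\int_Mf|\psi_j|^2dv_g\leq\int\bar b\,d\mu_j+C\hbar^{1/2}\eps^{-N}\leq\int\bar b\,d\mu_j+C\eps^d.$$
By H\"older's inequality and \eqref{e:bessel},
$$\sum_j\left(\int\bar b\,d\mu_j\right)^n\leq\sum_j\int\bar b^{\,n}d\mu_j\leq C\hbar^{-d}\int_{\mathcal E}\bar b^{\,n}\,dx\,d\xi.$$
Identify vectors with covectors and write $\xi=sv$, with $v\in S_xM$ and $\frac12\leq s\leq3$. Then $\bar b(x,\xi)=\theta(s^2)\frac1{sT}\int_0^{sT}f(\exp_xtv)\,dt$. By Proposition~\ref{p:moments},
$$\int_{\mathcal E}\bar b^{\,n}\,dx\,d\xi\leq C_n\big(\eps^d+\eps^{-1}T^{-1}\big)^n\leq C_n\eps^{nd}.$$
The last three displays and the bound $\sharp I(\hbar)\leq C\hbar^{-d}$ prove the proposition.\qed

\section{Proof of the main results}\label{s:proof}

Given $K$ as in Theorem~\ref{t:main}, define $\delta>0$ by $2-6\delta=(d+1)K$.

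\subsection{Selecting a full density subsequence}
For each $\hbar=2^{-m}\leq\hbar_0$, a maximal $\eps$-separated set gives a cover of $M$ by at most $C\eps^{-d}$ balls $B(y_k,\eps)$. Let $S$ consist of the indices $j$ which belong to one of the sets $I(2^{-m})$ and satisfy, for the corresponding $\eps$ and cover,
\begin{equation}\label{e:good}
\max_k\int_{B(y_k,2\eps)}|\psi_j|^2dv_g\leq\eps^{d-\delta}.
\end{equation}
Fix $n$ with $n\delta\geq d+1$. By Proposition~\ref{p:mass} and Markov's inequality,
$$\sharp\big(I(\hbar)\setminus S\big)\leq C\eps^{-d}\cdot C_n\hbar^{-d}\eps^{n\delta}\leq C_n\eps\,\hbar^{-d}.$$
Summing over dyadic values of $\hbar$, we find that only $o(2^{md})$ indices with $\lambda_j<4^{m+1}$ lie outside $S$. By Weyl's law, $S$ has full density.

\subsection{$L^p$ estimates}
Sogge's spectral cluster bound~\cite{So88} states that
\begin{equation}\label{e:sogge}
\big\|\mathbf 1_{[l,l+1)}(\sqrt{-\Delta_g})\big\|_{L^2\to L^p}\leq C(1+l)^{2\gamma(p)},\qquad l\geq0,\quad 2\leq p\leq\infty.
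\end{equation}
By interpolation between $2$, $p_c$ and $\infty$, the constant is independent of $p$. The following lemma and its proof are also due to Sogge~\cite{So16}.

\begin{lemm}\label{l:local}
If $-\Delta_g\psi=\lambda\psi$ and $\lambda^{-1/2}\leq\eps\leq1$, then, for all $y\in M$ and $2\leq p\leq\infty$,
$$\|\psi\|_{L^p(B(y,\eps))}\leq C\lambda^{\gamma(p)}\eps^{-1/2}\|\psi\|_{L^2(B(y,2\eps))}.$$
\end{lemm}

\begin{proof}
Let $\omega=\sqrt\lambda$. Fix an even Schwartz function $\rho\geq0$ with $\rho(0)=1$ and $\hat\rho$ supported in $[-1,1]$, and put
$$q(s)=\rho(\eps(s-\omega))+\rho(\eps(s+\omega)),\qquad Q=q(\sqrt{-\Delta_g}).$$
Since $q$ is even and $\hat q$ is supported in $[-\eps,\eps]$, the operator $Q$ is a superposition of the operators $\cos(t\sqrt{-\Delta_g})$ with $|t|\leq\eps$. As $q(\omega)\geq1$, finite propagation speed gives
$$|\psi|\leq|Q\psi|=|Q(\mathbf 1_{B(y,2\eps)}\psi)|\quad\text{on }B(y,\eps).$$
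Split $Q$ into unit spectral bands, and apply \eqref{e:sogge} and the Cauchy--Schwarz inequality. Using $1+l\leq2\omega(1+\eps|l-\omega|)$ and the rapid decay of $\rho$, we obtain
$$\|Q\|_{L^2\to L^p}^2\leq C\sum_{l\geq0}(1+l)^{4\gamma(p)}\sup_{[l,l+1]}q^2\leq C\sum_{l\geq0}\frac{\omega^{4\gamma(p)}}{(1+\eps|l-\omega|)^{2}}\leq C\lambda^{2\gamma(p)}\eps^{-1}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $j\in S\cap I(\hbar)$, so that $\lambda_j^{-1/2}\leq\hbar\leq\eps$. Suppose first that $p_c\leq p\leq\infty$. Then $2\gamma(p)=\frac{d-1}2-\frac dp$ and $\gamma(p)\geq\frac{d-1}{4(d+1)}\geq\frac1{12}$. Apply Lemma~\ref{l:local} and \eqref{e:good} to each of the $O(\eps^{-d})$ balls of the cover:
$$\|\psi_j\|_{L^p(M)}\leq C\eps^{-\frac dp}\cdot\lambda_j^{\gamma(p)}\eps^{-\frac12}\cdot\eps^{\frac{d-\delta}2}=C(\lambda_j\eps^2)^{\gamma(p)}\eps^{-\frac\delta2}\leq C(\lambda_j\eps^{2-6\delta})^{\gamma(p)}.$$
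This is \eqref{e:main}, because $\eps^{2-6\delta}=|\log\hbar|^{-K}\asymp(\log\lambda_j)^{-K}$. On $[2,p_c]$ the exponent $\gamma(p)$ is affine in $1/p$ and vanishes at $p=2$. So the remaining cases follow from H\"older's inequality between $L^2$ and $L^{p_c}$.
\end{proof}

\subsection{Lower bounds for nodal sets}
We now prove Corollary~\ref{c:nodal}. For a real normalized eigenfunction $\psi$ with eigenvalue $\lambda\geq1$ and $\phi\in C^\infty(M)$, we quote from Sogge--Zelditch~\cite{SZ11} and Hezari--Sogge~\cite{HS12}, respectively,
\begin{equation}\label{e:nodal}
\int_M|\psi|(\Delta_g+\lambda)\phi\,dv_g=2\int_{Z_\psi}\phi|\nabla\psi|\,d\mathcal H^{d-1},\qquad\int_{Z_\psi}|\nabla\psi|^2d\mathcal H^{d-1}\leq C\lambda^{\frac32}.
\end{equation}
What follows is a localized form of the argument in~\cite{HS12}.

By the quantum ergodicity theorem~\cite{Sh74,Ze87,CdV85}, $|\psi_j|^2dv_g$ converges weakly to the normalized volume along a full density set $S'\subset S$. Suppose that $U\supset B(y,2s)$ with $s$ small, and let $B=B(y,s)$. In this subsection constants may depend on $s$. Each such $B$ contains a member of a fixed finite family of balls, so $\int_B|\psi_j|^2dv_g\geq c$ for large $j\in S'$, uniformly in $y$. By H\"older's inequality and Theorem~\ref{t:main},
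$$\|\psi_j\|_{L^1(B)}\geq c\,\|\psi_j\|_{L^{p_c}(M)}^{-\frac{d+1}2}\geq c\left(\frac{\lambda_j}{(\log\lambda_j)^K}\right)^{-\frac{d-1}8}.$$
Take $\phi=\chi^d$, where $\chi\in C_c^\infty(B(y,2s);[0,1])$ equals $1$ on $B$ and has $C^2$ norm bounded in terms of $s$. Then $|\Delta_g\phi|\leq C\chi^{d-2}\leq\frac12\lambda_j\phi+C\lambda_j^{1-d/2}$. Hence \eqref{e:nodal} and the Cauchy--Schwarz inequality give
$$\tfrac12\lambda_j\|\psi_j\|_{L^1(B)}-C\lambda_j^{1-\frac d2}\leq C\lambda_j^{\frac34}\,\mathcal H^{d-1}(Z_{\psi_j}\cap U)^{\frac12}.$$
For large $j$ the second term on the left is negligible, and the corollary follows.\qed

\appendix

\section{Moments of order $n$}\label{a:moments}

Here we prove Proposition~\ref{p:moments}. Bounded distortion is a classical idea in hyperbolic dynamics~\cite{AS67}, and estimates close to Lemma~\ref{l:dist} appear in~\cite[Section 2]{KP15}. The induction on $n$ is modelled on Khas'minskii's lemma for Markov processes~\cite{Kh59}, with bounded distortion playing the role of the Markov property.

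\subsection{Bounded distortion}
Lift $f$ to the universal cover $\widetilde M$, and let $o$ be a lift of $x$. By the Cartan--Hadamard theorem, $(r,v)\mapsto\exp_o(rv)$ gives polar coordinates on $\widetilde M\setminus\{o\}$. Define functions $J$ and $F$ on this set by
$$dv_g=J\,dr\,dv,\qquad F(r,v)=\int_0^rf(\exp_otv)\,dt.$$

\begin{lemm}\label{l:dist}
On $\{r\geq1\}$ we have $|\nabla F|\leq C\|f\|_{C^1}$ and $|\nabla\log J|\leq C$, where $C$ depends only on $(M,g)$.
\end{lemm}

\begin{proof}
Let $\nu=\partial_r$, and let $H=\nabla\nu$ be the Hessian of $r$, viewed as a symmetric endomorphism. With $R$ the curvature tensor, we have the standard identities
$$H\nu=0,\qquad\partial_r\log J=\tr H,\qquad\nabla_\nu H+H^2+R(\cdot,\nu)\nu=0.$$
The sectional curvature is bounded below, and is at most $-\kappa^2$ for some $\kappa>0$. By Hessian comparison (see~\cite{Pe16} for all these facts), $H\geq\kappa$ on $\nu^\perp$, and $|H|\leq C$ for $r\geq1$. This settles the radial derivatives $\partial_rF=f$ and $\partial_r\log J=\tr H$.

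Any vector orthogonal to $\nu$ is a value of a field $Y$ obtained by transporting a vector field on the unit sphere through the polar coordinates. Such a field commutes with $\nu$, so $\nabla_\nu Y=HY$ and $\partial_r|Y|\geq\kappa|Y|$. Along each ray, therefore, $|Y|$ is nondecreasing and
\begin{equation}\label{e:Y}
\int_0^r|Y(t)|\,dt\leq\kappa^{-1}|Y(r)|.
\end{equation}
Since $YF=\int_0^rYf\,dt$, we get $|YF|\leq\kappa^{-1}\|f\|_{C^1}|Y|$.

Next put $W=\nabla_YH$. Differentiate the Riccati equation along $Y$, and exchange $\nabla_Y$ and $\nabla_\nu$ at the cost of the term $[R(Y,\nu),H]$. Since $R$, $\nabla R$ and $H$ are bounded on $\{r\geq1\}$, we find there that
$$\nabla_\nu W+HW+WH=O(|Y|).$$
Take the Hilbert--Schmidt product with $W$. As $W$ is symmetric and $H\geq0$, we have $\langle HW+WH,W\rangle=2\tr(WHW)\geq0$, and so $\partial_r|W|^2\leq C|Y||W|$. At $r=1$, compactness of the unit tangent bundle of $M$ gives $|W|+|Y\log J|\leq C|Y|$. Integrating from $r=1$ and using \eqref{e:Y}, we obtain $|W|\leq C|Y|$ for $r\geq1$. Finally $\partial_r(Y\log J)=\tr W$, and a second integration using \eqref{e:Y} gives $|Y\log J|\leq C|Y|$.
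\end{proof}

\subsection{Proof of Proposition~\ref{p:moments}}
We may assume that $L=\|f\|_{C^1}$ is positive. Set
$$\Phi_n(T)=\int_{S_o\widetilde M}\big(L+F(T,v)\big)^n\,dv,$$
which is nondecreasing in $T$. It suffices to prove, by induction on $n\geq0$, that
\begin{equation}\label{e:induction}
\Phi_n(T)\leq C_n\big(L+T\|f\|_{L^1(M)}\big)^n\qquad\text{for all }T>0.
\end{equation}
The case $n=0$ is trivial. Let $n\geq1$ and $D=2\operatorname{diam}M$. If $T\leq D+1$, then $\Phi_n(T)\leq C_nL^n$. If $T>D+1$, the identity $\partial_rF=f$ gives
$$\Phi_n(T)=\Phi_n(D+1)+n\int_{D+1\leq r\leq T}f\,w\,dv_g,\qquad\text{where }w=\frac{(L+F)^{n-1}}{J}.$$
Since $F\geq0$, Lemma~\ref{l:dist} shows that $|\nabla\log w|\leq C_n$ on $\{r\geq1\}$.

Tile $\widetilde M$ by the translates of a Dirichlet fundamental domain; each tile has diameter at most $D$. If a tile $\Omega$ meets $\{D+1\leq r\leq T\}$, it lies in a closed ball of radius $D$ contained in $\{1\leq r\leq2T\}$. Hence $\sup_\Omega w\leq C_n\inf_\Omega w$, and
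$$\int_\Omega f\,w\,dv_g\leq\|f\|_{L^1(M)}\sup_\Omega w\leq C_n\|f\|_{L^1(M)}\int_\Omega w\,dv_g.$$
Sum over these tiles, and note that
$$\int_{1\leq r\leq2T}w\,dv_g=\int_1^{2T}\Phi_{n-1}(t)\,dt\leq2T\,\Phi_{n-1}(2T).$$
The result is
$$\Phi_n(T)\leq C_nL^n+C_nT\|f\|_{L^1(M)}\,\Phi_{n-1}(2T),$$
and \eqref{e:induction} follows from the induction hypothesis.\qed

\end{document}
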